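# RR–Dilaton Coupling at All Mass Levels and All Genera in a Type II Superstring

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how the quantum action of a type II superstring depends on a constant dilaton $\Phi$. We prove that switching on the picture $(-1,-1)$ ghost dilaton is equivalent, through a canonical field redefinition, to multiplying the string coupling by $e^{\Phi}$. This holds for off-shell states of any mass, at any genus, and with any number of Ramond punctures. The only correction is a field-independent one-loop term, which we reduce to a torus correlator. In flat space the redefinition leaves constant Ramond–Ramond (RR) field strengths unchanged. A genus $g$ vertex with $n_{RR}$ RR legs thus carries the factor $e^{(2g-2+n_{RR})\Phi}$, as D. Polyakov conjectured for the sphere. The proof takes account of picture changing, spurious poles and vertical integration.

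---

The RR kinetic terms of the type II effective action lack the factor $e^{-2\Phi}$ that multiplies the NS-NS terms. D. Polyakov [1] recovered this from sphere amplitudes of a dilaton with two massless RR states, and tested it on a vector at the first massive level. He conjectured that each RR insertion acts as a hole in the worldsheet, so that a sphere term with $n$ insertions carries $e^{(n-2)\Phi}$. Higher masses, more insertions and loops were left open. Here we treat all three, for a constant dilaton.

The conjecture concerns terms in an action, so its natural setting is the ghost-dilaton theorem of string field theory. For the bosonic string this theorem was proved in [2,3], following [4]. Fırat [5] and Mamade [6] recently removed the need for special local coordinates. For superstrings there are on-shell results [7,8,9], a check on the kinetic terms [10], and background independence under matter deformations [11].

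To our knowledge the type II theorem itself has remained open. It is anticipated in [5], while [6] points out the difficulties caused by picture changing operators (PCOs) and superghost zero modes. Indeed, Sen [12] has found that it fails for the torus one-point function. We shall prove the theorem and show that this is its only failure.

We begin with the statement. In a background described by a worldsheet superconformal theory, the Batalin–Vilkovisky (BV) action is [13]

$$
S=-\tfrac12\langle\tilde\Psi|c_0^-Q\,\mathcal G|\tilde\Psi\rangle+\langle\tilde\Psi|c_0^-Q|\Psi\rangle+\sum_{2g-2+n>0}\frac{\kappa^{2g-2+n}}{n!}\int_{\mathcal V_{g,n}}\Omega(\Psi^n).\tag{1}
$$

Here $\kappa$ is the coupling, $b_0^-=b_0-\bar b_0$ and $c_0^-=\frac12(c_0-\bar c_0)$. Both fields are GSO projected and annihilated by $b_0^-$ and $L_0^-=L_0-\bar L_0$. In each chirality $\Psi$ has picture $-1$ or $-\frac12$, and $\tilde\Psi$ has picture $-1$ or $-\frac32$. The operator $\mathcal G$ is $1$, $\mathcal X_0$, $\bar{\mathcal X}_0$ or $\mathcal X_0\bar{\mathcal X}_0$ according to the sector, where $\mathcal X_0$ is the zero mode of the PCO $\mathcal X=\{Q,\xi\}$.

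The form $\Omega$ is the correlator with antighost and PCO insertions, multiplied by $(-2\pi i)^{-d}$ with $d=3g-3+n$. The vertices $\mathcal V_{g,n}$ include the sum over spin structures, with its factor $2^{-2g}$. For a noncompact target, vacuum terms are understood per unit volume.

Put $\mathbf s=\{S,\cdot\}+\Delta$. The canonical transformation generated by a functional $U$ changes the action by $\mathbf sU$, the Jacobian included.

Let $Y\propto c\,\partial\xi\,e^{-2\phi}$ be the inverse PCO, normalized by $\mathcal X(y)Y(0)=1+O(y)$. Define

$$
E=Y\bar Y,\qquad C=c_0^-E,\qquad D=QC.\tag{2}
$$

The state $E$ is a BRST-closed primary of weight $(0,0)$, annihilated by $b_0$ and $\bar b_0$. Hence $b_0^-C=E$, $L_0^-C=0$ and $b_0^-D=0$. The state $D$ is the usual picture $(-1,-1)$ ghost dilaton [6]. Let $\partial_D$ denote the derivative that shifts both $\Psi$ and $\tilde\Psi$ by $D$.

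**Theorem.** *For any vertices with long stubs, in the sense of (6) below, there is a formal power series $U(\Psi)$, independent of $\tilde\Psi$, such that*

$$
\kappa\,\partial_\kappa S+\kappa^{-1}\partial_DS=\mathbf s\,U-\frac{Z}{24},\qquad 
Z=\frac14\sum_{\text{spin structures}}\big\langle\mathcal X\bar{\mathcal X}\;Y\bar Y\big\rangle_{\rm torus}.\tag{3}
$$

*Such vertices exist to all orders.*

One would like to prove (3) by raising $D$ to picture $(0,0)$ and repeating the bosonic argument. This fails at the very vertex studied in [1]: a sphere with two RR punctures and a dilaton has no PCO to spare. We therefore keep the picture fixed and trade $D$ for $E$ times a curvature form, which vanishes on that sphere. On every other surface except the once-punctured torus, $E$ can be cancelled against a pair of PCOs. What remains is a question about the homology of moduli space.

We use three published inputs.

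1. The forms $\Omega$ obey the BRST and sewing identities [13].
2. As functions of the PCO positions, they are singular only at collisions and where $\gamma$ has a zero mode [14]. A correlator containing differences $\xi(y')-\xi(y)$ is regular if all the PCO configurations formed from their endpoints are regular [15].
3. Let $\mathcal S_{g,n}$ be the moduli space of punctured surfaces with sector labels and two spin structures. It is a finite orbifold cover of $\mathcal M_{g,n}$. Harer's computation of the virtual cohomological dimension [16] then gives, with complex coefficients,

$$
H_{2d}(\mathcal S_{g,n})=0\quad(d>0),\qquad H_{2d-1}(\mathcal S_{g,n})=0\quad(d>1).\tag{4}
$$

Our first task is to keep spurious poles away from all the surfaces that arise by sewing. That long stubs should do this is argued in section 3.7 of the first review in [13]. We need a version that is uniform in the genus. We describe the holomorphic side, and the other side is treated in the same way.

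A surface with $n_{NS}$ and $n_R$ punctures needs $K=2g-2+n_{NS}+n_R/2$ PCOs. Let $L$ be the line bundle of fields $\gamma$ that vanish like $w$ at the NS punctures and like $w^{1/2}$ at the R punctures. Its degree is $1-g-n_{NS}-n_R/2=g-1-K$.

Call a configuration $(y_1,\dots,y_K)$ *regular* if its points are distinct, avoid the punctures, and satisfy $H^0(L(\sum y_a))=0$. When $2g-2+n>0$ we have $\deg L<0$, so $h^0(L)=0$ and $h^1(L)=K$. The regular configurations therefore form the complement of a proper analytic subset. Regularity is an open condition in families.

Suppose the discs $|w_i|\le3$ around the punctures are embedded, disjoint and free of PCOs. Consider any $\gamma$ that is holomorphic on a neighbourhood of the complement of their interiors, apart from simple poles at the $y_a$. Near $|w_i|=3$ write

$$
\gamma=\sum_r\gamma^i_r\,w_i^{-r}\Big(\frac{dw_i}{w_i}\Big)^{-1/2},\qquad
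u_i=\sum_{r>0}3^{-r}|\gamma^i_r|,\qquad v_i=\sum_{r\le0}3^{-r}|\gamma^i_r|.\tag{5}
$$

The index $r$ is half-integral at NS punctures and integral at R punctures. The modes with $r>0$ are those forbidden in $L$. Call a regular configuration *long* if every such $\gamma$ satisfies

$$
\sum_i v_i\le\tfrac12\sum_i u_i .\tag{6}
$$

**(A)** *The rescaling $w_i\to\lambda w_i$, $\lambda\ge1$, preserves long configurations. For large $\lambda$ it makes any compact family of regular configurations long. Sewing long configurations by $ww'=e^{i\vartheta}$ gives a long configuration, if in the R sector a PCO is added at any point of the seam $|w|=1$.*

Rescaling multiplies $\gamma_r$ by $\lambda^r$. It thus multiplies $u_i$ by at least $\lambda^{1/2}$ and does not increase $v_i$. For a regular configuration, the $\beta\gamma$ Green function expresses the modes $r\le0$ in terms of the modes $r>0$. After a first rescaling, its regular part is holomorphic on discs of radius $6$. Cauchy's estimates then give $\sum v_i\le M\sum u_i$, with $M$ uniform on compact families. A further rescaling gives (6).

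Now take $\gamma$ on the sewn surface, and use unprimed and primed letters for the two sewn punctures. In the NS sector $|\gamma_r|=|\gamma'_{-r}|$, so $u\le v'$ and $u'\le v$.

In the R sector $\gamma$ may have a pole at a point $y$ with $|y|=1$. The Laurent coefficients on the two sides of the seam then differ by $\rho\,y^r$, for some number $\rho$. Taking $r=0$ gives $|\rho|\le|\gamma_0|+|\gamma'_0|$. Since $\sum_{r\ge1}3^{-r}=\frac12$,

$$
u\le v'-|\gamma_0'|+\tfrac12|\rho|,\qquad u'\le v-|\gamma_0|+\tfrac12|\rho| .
$$

In both sectors, therefore, $u+u'\le v+v'$. Inserting this in (6) for the unsewn surface or surfaces, we find

$$
\sum_{\rm unsewn}v_i+\tfrac12(v+v')\le\tfrac12\sum_{\rm unsewn}u_i .\tag{7}
$$

This implies (6) for the sewn surface. If $\gamma$ is a zero mode, the right side of (7) vanishes. Then $v=v'=u=u'=0$, so $\gamma=0$ and the sewn configuration is regular. This proves (A).

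Combined with rescaling, (A) covers all $ww'=q$ with $0<|q|\le1$. The sum over intermediate states thus meets no spurious pole.

Next we need integration chains that include the vertical integration of [15] and whose homology can be computed. A *position* is either a point of the surface or a circle, parametrized up to rotation, over which an insertion is averaged. Take a family of surfaces over an oriented simplex $T$, with local coordinates given up to phase. For positions depending smoothly on an open subset of $T$, introduce symbols $[y]$ of degree $0$ and $[y,y']$ of degree $-1$, with

$$
[y,y']+[y',y'']=[y,y''],\qquad \mathsf d[y]=0,\qquad \mathsf d[y,y']=[y']-[y].\tag{8}
$$

A *monomial* is a graded-symmetric product of $K$ holomorphic and $\bar K$ antiholomorphic symbols. Its *corners* are the configurations obtained by choosing one end of each $[y,y']$ and one point on each circle. A *weight* $a$ is, locally on $T$, a finite sum of differential forms times monomials whose corners are all long. On forms, $\mathsf d$ is the exterior derivative.

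A chain is a finite sum of pairs $(T,a)$, linear in $a$ and symmetrized over the punctures. As usual, it is identified with its subdivisions. The pair $(T,a)$ has dimension $\dim T-\deg a$ and boundary

$$
\partial(T,a)=(-1)^{\deg a}\big[(\partial T,a)-(T,\mathsf da)\big].\tag{9}
$$

To integrate $\Omega$ over a chain we make the replacements

$$
[y]\to\mathcal X(y)+d\xi(y),\qquad [y,y']\to\xi(y')-\xi(y).\tag{10}
$$

Our signs are such that $Q$ acts as $+d$ on moduli space. The other common convention differs by $(-1)^k$ on $k$-forms. The operator $Q+d$ acts on (10) as $\mathsf d$ acts in (8). A vertical segment of [15] is a simplex whose weight contains $[y,y']$.

Call this complex $\mathcal C$. Let $\epsilon$ be the map with $\epsilon[y]=1$ and $\epsilon[y,y']=0$. It turns a chain into the current $\beta\mapsto\int_T\epsilon(a)\wedge\beta$ on $\mathcal S_{g,n}$. For a chain of dimension zero, we call $\int_T\epsilon(a)$ its total weight.

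**(B)** *The map $\epsilon$ identifies the $\partial$-homology of $\mathcal C_{g,n}$ with $H_*(\mathcal S_{g,n})$.*

We first prove this with "regular" in place of "long". Fix a point of $T$ and consider germs of monomials there. Any assignment $y\mapsto y^*$ of positions defines

$$
P[y]=[y^*],\quad P[y,y']=[y^*,y'^*],\quad H[y]=[y^*,y],\quad H[y,y']=0 .
$$

By (8), $\mathsf dH+H\mathsf d=1-P$. On ordered products, $\sum_jP^{\otimes(j-1)}\otimes H\otimes1\otimes\cdots\otimes1$ is therefore a homotopy from the identity to $P\otimes\cdots\otimes P$.

A given cycle involves finitely many monomials, and we apply this homotopy to it twice. The first time, we replace each circle by one of its points, which creates no new corners. The second time, we replace every position in slot $a$ by a single point $y_a^*$.

The new corners are old corners with some entries replaced by the $y_a^*$. The regularity of each of them excludes an analytic set of choices of $(y_1^*,\dots,y_K^*)$. This set is proper, since choosing the old corner itself is allowed. A generic choice thus makes all the new corners regular. This is the genericity argument of [15]. It shows that the germs of monomials have cohomology $\mathbb C$, in degree zero, detected by $\epsilon$.

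By the Poincaré lemma the same is true of germs of weights. Weights admit partitions of unity, so it is also true of weights on the whole simplex $T$. Now filter the chains by $\dim T$. The first page of the spectral sequence has one copy of $\mathbb C$ for each simplex, with the ordinary boundary operator. It computes the homology of the space of surfaces with local coordinates. This equals $H_*(\mathcal S_{g,n})$, since the coordinates up to phase form a contractible fibre.

Finally, by (A), every regular cycle is homologous to a long one. Rescaling is also a homotopy within long chains. A long cycle that bounds a regular chain therefore bounds a long one, as we see by rescaling both. This proves (B).

Twist sewing defines the usual operations $\{\,,\}$ and $\Delta$ on chains. It includes the sum over sectors and the average over gluings of the spin structures. In each Ramond chirality it multiplies the weight by $[\text{seam}]$, which represents $\mathcal X_0$. By (A), these operations preserve $\mathcal C$. The vertices are chains of dimension $2d$ that obey

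$$
\partial\mathcal V+\tfrac12\{\mathcal V,\mathcal V\}+\Delta\mathcal V=0,\tag{11}
$$

where $\mathcal V_{0,3}$ has total weight one for each allowed choice of sectors.

Solutions exist by the obstruction argument of [17]. Sewing strictly raises $d$, and at each order the obstruction lies in $H_{2d-1}(\mathcal S_{g,n})$. For $d>1$ it vanishes by (4). For $d=1$ it is the sum of the circles around the cusps, which bounds the truncated moduli space.

By (11), the operator $\delta=\partial+\{\mathcal V,\cdot\}+\Delta$ squares to zero. It acts on formal sums over $(g,n)$. Write

$$
f(A)=\sum_{g,n}\frac{\kappa^{2g-2+n}}{n!}\int_{A_{g,n}}\Omega(\Psi^n).
$$

The BRST and sewing identities say that $\mathbf sf(A)=\pm f(\delta A)$. We write $F\simeq G$ when $F-G=\mathbf sU$ for some $U(\Psi)$. Thus $f(\delta A)\simeq0$, whatever the sign.

We shall also need chains with one *special* NS-NS puncture $p$, which is never sewn. It lies outside the discs, $\gamma$ vanishes there, and it contributes no term to (6). In the label $(g,n)$ we do not count $p$. Statements (A) and (B) hold as before, with $\mathcal S_{g,n}$ replaced by the moduli space that includes $p$. Call this complex $\mathcal C^\bullet$.

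Define $f_R$ like $f$, with the state $R$ inserted at $p$. If $b_0^-R=L_0^-R=0$, the same identities give

$$
\mathbf sf_R(A)=\pm f_R(\delta A)\pm f_{QR}(A).\tag{12}
$$

We compare different versions of this complex by the following statement.

**(C)** *A map that commutes with $\partial$, $\Delta$ and $\{\mathcal V,\cdot\}$, and is an isomorphism on $\partial$-homology, is an isomorphism on $\delta$-homology.*

Indeed, its mapping cone has no $\partial$-homology. The component of lowest $d$ of a $\delta$-cycle in the cone is a $\partial$-cycle, and so equals $\partial B$. Subtract $\delta B$ and continue to the next value of $d$. This shows that the cone has no $\delta$-homology, which proves (C).

We now come to the dilaton insertion. Let $\underline{\mathcal V}\in\mathcal C^\bullet$ be obtained from $\mathcal V$ by declaring one NS-NS puncture special. Marking a puncture in (11) gives $\delta\underline{\mathcal V}=0$. Since $QD=0$, the kinetic terms are invariant under the shift, and

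$$
\kappa^{-1}\partial_DS=f_D(\underline{\mathcal V}).\tag{13}
$$

The phases of the local coordinate at $p$ form a circle bundle. Its fibre coordinate $\theta$ is the angle of the tangent vector $\partial_w$. Let $\mathcal C^\nabla$ consist of the chains of $\mathcal C^\bullet$ with a connection $\alpha$ on this bundle over each simplex, normalized by $\alpha(\partial_\theta)=1$. Under sewing, $\alpha$ is pulled back from the surface that contains $p$.

For $(g,n)=(0,2)$ we put the punctures at $z=0,\infty$ and $p$ at $z=1$. There we require $\alpha$ to be the flat connection defined by the frame $\pm z\partial_z$.

Connections form an affine space and extend from the boundary of a simplex to its interior. Forgetting $\alpha$ is therefore an isomorphism on $\partial$-homology. By (C), there is a $\delta$-cycle $\mathcal A\in\mathcal C^\nabla$ whose image differs from $\underline{\mathcal V}$ by a $\delta$-boundary. Hence $f_D(\underline{\mathcal V})\simeq f_D(\mathcal A)$.

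Let $\omega_R$ be the form $\Omega(R,\Psi^n)$ on the circle bundle. Let $\mathbf d$ combine the exterior derivative with the action of $Q$ on the ordinary punctures, so that $\mathbf d\omega_R=\omega_{QR}$. Rotation of the coordinate acts by

$$
\iota_{\partial_\theta}\omega_R=i\,\omega_{b_0^-R},\qquad \mathcal L_{\partial_\theta}\omega_R=i\,\omega_{L_0^-R}.
$$

It follows that $\sigma=\omega_C-i\alpha\wedge\omega_E$ is invariant and horizontal, so it descends to the base. It satisfies

$$
\mathbf d\sigma=\omega_D-2\pi i\,\psi\wedge\omega_E,\qquad \psi=\frac{d\alpha}{2\pi}.\tag{14}
$$

The form $\psi$ represents the first Chern class of the cotangent line at $p$. The bosonic version of (14), with $E=1$, is due to Fırat [5].

Sewing does not affect $p$ or $\alpha$. The integral of $\sigma$ therefore obeys (12), with the right side of (14) in place of $\omega_{QR}$. Applying this to the cycle $\mathcal A$ gives

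$$
f_D(\mathcal A)\simeq2\pi i\,f_E(\psi\mathcal A).\tag{15}
$$

Here $\psi\mathcal A$ is obtained by multiplying the weights by $\psi$, an operation that commutes with $\delta$.

The $(0,2)$ component of $\psi\mathcal A$ is zero, because the connection there is flat. This disposes of the RR–RR–dilaton sphere. The $(1,0)$ component has no puncture to sew, and the only component that could be sewn to give it is $(0,2)$. Forgetting the connection, we thus obtain

$$
\psi\mathcal A=\mathcal W_{1,0}+\mathcal W,\qquad \partial\mathcal W_{1,0}=0,\qquad\delta\mathcal W=0,\tag{16}
$$

where all components of $\mathcal W$ have $2g-2+n>0$.

We need the total weights of the two zero-dimensional cycles $\mathcal W_{0,3}$ and $\mathcal W_{1,0}$. The boundaries of $\mathcal A_{0,3}$ and $\mathcal A_{1,0}$ are obtained by sewing $\mathcal A_{0,2}$, which has total weight one. Attach to these boundaries the regions $ww'=q$, $|q|\le1$. The resulting cycles cover a neighbourhood of each cusp once, for each choice of sectors and spin structures. They therefore represent the fundamental classes.

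On the attached regions, use the flat connection of the sphere that contains $p$. It extends over the nodal curve and contributes nothing to $\int\psi$. For each choice of sectors and spin structures, the total weights are then the standard degrees [18]

$$
\int_{\overline{\mathcal M}_{0,4}}\psi=1,\qquad\int_{\overline{\mathcal M}_{1,1}}\psi=\frac1{24}.\tag{17}
$$

The zero-form $\Omega(E)$ on the torus is closed. By (B), its integral over a cycle depends only on the total weight in each connected component. Including the factors $(-2\pi i)^{-1}$ and $2^{-2}$, we get

$$
2\pi i\,f_E(\mathcal W_{1,0})=-\frac{Z}{24}.\tag{18}
$$

It remains to remove $E$ from $\mathcal W$. The products $\mathcal X(y)Y(0)$ and $\xi(y)Y(0)$ have no pole at $y=0$. With $E$ at $p$, a collision of one PCO with $p$ is therefore not a singularity, provided $\gamma$ has no zero mode. At the collision, the pole allowed at the PCO cancels the zero required at $p$.

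Let $\mathcal C^Y$ be the complex in which such collisions are allowed, restricted to $2g-2+n>0$. The map $f_E$ and the identity (12) extend to it. Let $\mathcal C^\circ\subset\mathcal C^Y$ consist of the chains in which one holomorphic and one antiholomorphic PCO sit permanently at $p$.

In $\mathcal C^\circ$, regularity means that the other PCOs avoid $p$ and are regular for the surface with $p$ forgotten. Such configurations are generic, because $2g-2+n>0$. The proof of (B) thus applies to both $\mathcal C^\circ$ and $\mathcal C^Y$, and the inclusion is an isomorphism on $\partial$-homology. By (C),

$$
\mathcal W=\mathcal W^\circ+\delta\mathcal B,\qquad\mathcal W^\circ\in\mathcal C^\circ,\qquad\delta\mathcal W^\circ=0.\tag{19}
$$

On $\mathcal C^\circ$ the state inserted at $p$ is $\mathcal X\bar{\mathcal X}\,Y\bar Y=1$. The vacuum is annihilated by $b_m$ and $L_m$ for $m\ge-1$, and by their antiholomorphic partners. The form is therefore pulled back from the surface without $p$.

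Let $\varpi:\mathcal C^\circ\to\mathcal C$ forget $p$ and its two PCOs. This map commutes with $\delta$. The normalization of $\Omega$ changes by one factor of $-2\pi i$, so

$$
2\pi i\,f_E(\mathcal W)\simeq2\pi i\,f_E(\mathcal W^\circ)=-f(\varpi\mathcal W^\circ).\tag{20}
$$

Finally, let $\mathcal N$ multiply the $(g,n)$ component by $2g-2+n$. This number is additive under $\{\,,\}$ and unchanged by $\Delta$. Applying $\mathcal N$ to (11) gives $\delta(\mathcal N\mathcal V)=0$. Hence

$$
\mathcal Z=\varpi\mathcal W^\circ-\mathcal N\mathcal V
$$

is a $\delta$-cycle whose $(g,n)$ component has dimension $2d$.

By (17), $\mathcal Z_{0,3}$ has total weight $1-1=0$ in each sector, so it is a $\partial$-boundary. For $d>0$, every $\partial$-cycle of dimension $2d$ is a boundary, by (B) and (4). Removing the components of $\mathcal Z$ in order of increasing $d$, as in (C), shows that $\mathcal Z$ is a $\delta$-boundary. Therefore

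$$
f(\varpi\mathcal W^\circ)\simeq f(\mathcal N\mathcal V)=\kappa\,\partial_\kappa S.\tag{21}
$$

Equations (13), (15), (18), (20) and (21) together give (3). The generator $U$ is a sum of correlators integrated over compact long chains. It depends only on $\Psi$ and has no singularities from degenerations or spurious poles. This completes the proof.

The constant in (3) provides an independent check. The correlator in $Z$ does not depend on the PCO positions. If either spin structure is even, we may move the corresponding PCO onto $p$. The result vanishes, because the $bc$ zero modes are unsaturated.

For the odd-odd spin structure we use the conventions and correlators of [12], eqs. (2.1), (2.8), (2.10) and (2.13). There $Y=\pm4c\,\partial\xi\,e^{-2\phi}$, and only the term $-\frac14\partial\eta\,e^{2\phi}b$ of $\mathcal X$ contributes. In each chirality the superghost correlator is $\pm2/\vartheta_1'(0)=\pm1/(\pi\eta(\tau)^3)$, and the $bc$ zero modes give $2\pi$. The remaining factor is $\pm\chi_M|\eta(\tau)|^6$, where $\chi_M$ is the Euler number of the target. Thus

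$$
Z=\pm\tfrac14\cdot2\cdot2\,\chi_M=\pm\chi_M .\tag{22}
$$

Up to the sign, which we have not tracked, (18) reproduces the value $\mp\chi_M/24$ that Sen obtained by an explicit vertical integration. In our derivation the $1/24$ is the second Chern number in (17).

We can now return to the RR couplings and their geometrical meaning. Equation (3) holds for every $\kappa$, so it can be integrated as a formal power series in a parameter $\Phi$. To first order, the corresponding shift of the fields is $-\Phi D/\kappa$. Higher orders involve sewn surfaces with several special punctures, to which (A) applies unchanged. The theory in the background $\Phi$ is then canonically equivalent to the one with action

$$
S\big|_{\kappa\to\kappa e^{\Phi}}+\frac{Z}{24}\,\Phi .\tag{23}
$$

Put $g_s=\kappa e^\Phi$. Every puncture, NS or R, contributes one power of $g_s$, so every puncture behaves as a hole. For the NS-NS fields this power is conventionally absorbed, since the fluctuation of the sigma model background is $\hat\Psi=g_s\Psi$. Absorb it in all sectors except RR. A genus $g$ term with $n_{RR}$ RR fields then carries

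$$
g_s^{\,2g-2+n_{RR}}\ \propto\ e^{(2g-2+n_{RR})\Phi}.\tag{24}
$$

For $g=0$ this is the rule conjectured in [1]. For $g=0$ and $n_{RR}=2$ it says that the dilaton factor is absent at every mass level.

A $\Phi$-dependent rescaling of the RR fields would change (24). One should therefore ask whether the redefinition hides such a rescaling. For constant field strengths in flat space we can show that it does not, to any order.

Because $U$ depends only on $\Psi$, it generates a variation $\delta\Psi=\mathcal G\Lambda$, with $\Lambda$ in the state space of $\tilde\Psi$. The operator $\mathcal G$ commutes with the momentum, $L_0$ and $\bar L_0$. It suffices to show that $\mathcal G$ vanishes on RR states with $k=0$ and $L_0=\bar L_0=0$. This is an instance of the degeneracy of picture changing at zero momentum studied in [19].

In one chirality, such states are obtained from a spinor ground state by acting with zero modes. In picture $-\frac32$ we act with $c_0^{\,j}\beta_0^m$, and the ghost number is $1+j-m$. In picture $-\frac12$ we act with $c_0^{\,j}\gamma_0^m$, and the ghost number is $1+j+m$. Here $j=0,1$ and $m\ge0$.

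Since $\mathcal X_0$ preserves ghost number, on states with $j=0$ it can only map the ground state to the ground state. The GSO-allowed ground states in the two pictures are spinors of opposite chirality. At $k=0$, Lorentz invariance forbids a map between them. Thus $\mathcal X_0$ annihilates every state without $c_0$, and likewise $\bar{\mathcal X}_0$ annihilates every state without $\bar c_0$. A state annihilated by $b_0^-$ has no term containing both $c_0$ and $\bar c_0$. Hence $\mathcal G=0$ on this subspace.

The zero-momentum RR field strength $F$ in $\Psi$ is therefore exactly the same before and after the redefinition. Its sigma model counterpart is

$$
\hat F=\kappa\,e^{\Phi}F .\tag{25}
$$

This is the factor $e^\Phi$ that [1] attached to the RR term of the worldsheet action.

## Conclusion

We have proved the ghost-dilaton theorem for the quantum type II action, off shell and in all four sectors. It gives the dilaton factor (24) for all masses, genera and numbers of RR insertions. It also shows that the one-loop term found in [12] is the only exception to the theorem. The same proof applies to the heterotic string with $E=Y$. There $Z=0$, because the antiholomorphic $bc$ zero modes are unsaturated.

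The result is perturbative and concerns a constant dilaton. It does not determine couplings to $\partial\Phi$, such as those probed by the finite-momentum massive amplitude of [1]. For massive fields, (24) refers to the normalization of (1), whereas for constant RR field strengths we have shown that this normalization is preserved exactly. Extending (3) to a slowly varying dilaton is the natural next step.
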